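\documentclass{article}
\usepackage{amssymb}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Ephraim's Pencils and Plane Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f=0$ be a plane curve germ with $d$ distinct branches and let $l=0$ be a
smooth germ which is not one of them. Gwo\'zdziewicz proved that the pencil
$f-t\,l^M=0$ has at most $d$ nonzero special values. We give a short proof which
needs neither contact orders nor a resolution of the pencil. The restriction of
$f/l^M$ to a disc $l=\mbox{const}$ defines a graph without cycles, and the bound
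comes from the fact that such a graph has an end vertex.
\end{abstract}

\section{Main result}
Let $f,l\in\bC\{x,y\}$ be coprime series vanishing at the origin, where $l$ has a
nonzero linear part, and let $M\geq1$ be an integer. Following \cite{Gw}, where
the name refers to \cite{Ephraim}, we call the family of curve germs
$$ C_t:\quad f(x,y)-t\,l(x,y)^M=0,\qquad t\in\bC, $$
an \textit{Ephraim's pencil}. Two germs have the same embedded topological type
if a germ of a homeomorphism of $(\bC^2,0)$ maps one onto the other. (One may also
require multiplicities of components to be preserved. The proof below covers both
conventions.) Outside a finite set of parameters the type of $C_t$ is constant.
A parameter for which $C_t$ does not have this generic type is a
\textit{special value}.

Our aim is a new proof of the following result.

\begin{Theorem}[\cite{Gw}, Theorem~1.1]\label{Th:main}
If $f$ has $d$ distinct irreducible factors, of arbitrary multiplicities, then at
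most $d$ special values of the Ephraim's pencil $f-t\,l^M=0$ are different
from~$0$.
\end{Theorem}

The bound is attained, as one sees from a particular case of \cite{Gw},
Example~1.3.

\begin{Example}\label{Ex:1}
Take $f=(x^2-y^3)(x^2-3y^3)$, $l=y$ and $M=6$. Then $d=2$ and
$f-ty^6=(x^2-2y^3)^2-(1+t)y^6$. The curve $C_{-1}$ is a double cusp, $C_3$ is a
cusp together with a double line, and every other $C_t$ is a union of two distinct
cusps. Thus $-1$ and $3$ are special values.
\end{Example}

\section{Critical values at infinity}
Let $f\in\bC[x,y]$ have degree $N\geq1$ and let $F(X,Y,Z)$ be its homogenization.
The projective curves $F-tZ^N=0$ all meet the line $Z=0$ in the same finite set.
A number is a \textit{critical value at infinity} of $f$ if it is a special value
of the family of germs of these curves at some point of that set. For other forms
of the definition see \cite{Durfee}.

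We recall the principal application of Theorem~\ref{Th:main}. Jelonek and
Tib\u{a}r \cite{JT} reproved and refined it, and Artal Bartolo, Luengo and
Melle-Hern\'andez \cite{ALM} found polynomials which attain the bound.

\begin{Theorem}[\cite{Gw}, Theorem~2.1]\label{Th:Crit}
The number of nonzero critical values at infinity of $f$ is at most the number of
distinct branches at infinity of the curve $f=0$.
\end{Theorem}

\begin{proof}
We argue as in \cite{Gw}. The line $Z=0$ is smooth and is not a component of
$F=0$. Hence at each of their common points the germs of the curves $F-tZ^N=0$
form an Ephraim's pencil. Apply Theorem~\ref{Th:main} at these points and add the
bounds.
\end{proof}

\section{Proofs}
We treat $f/l^M$ as a family of functions of one variable, defined on the discs
$l=\mbox{const}$. First we show that special values are limits of critical values
of these functions. Then we join the limits to $0$ by arcs and lift this picture to
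one of the discs.

The only result on curve singularities that we use is Puiseux's theorem
(\cite{Wall}, Chapter~2): every branch at the origin other than $y=0$ has a
parametrization $\tau\mapsto(b(\tau),\tau^n)$ with $n\geq1$, $b\in\bC\{\tau\}$ and
$b(0)=0$.

\subsection{Notation}\label{S:not}
Choose coordinates in which $l=y$. The series $f(x,0)$ vanishes at $0$ but not
identically. So we can fix a disc $U=\{|x|<r\}$ such that $f$ is holomorphic near
$\overline U\times\{0\}$ and neither $f(x,0)$ nor $f'_x(x,0)$ has a zero in
$\overline U\setminus\{0\}$. For small $y\neq0$ consider the nonconstant
holomorphic function
$$ \phi_y:U\to\bC,\qquad \phi_y(x)=f(x,y)/y^M . $$
The curve $C_t$ meets $U\times\{y\}$ in $\phi_y^{-1}(t)\times\{y\}$, and it meets
$U\times\{0\}$ only at the origin.

By the choice of $U$, the zeros and the critical points of $\phi_y$ tend to $0$
with~$y$. Hence for small $y$ they are exactly the numbers $b(\tau)$, $\tau^n=y$,
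given by the branches of $f=0$ and of $f'_x=0$ respectively. Along a branch of
$f'_x=0$ the critical value $f(b(\tau),\tau^n)/\tau^{nM}$ is meromorphic in
$\tau$, so it has a limit in $\bC\cup\{\infty\}$ as $\tau\to0$. Let $\Lambda$ be
the set of those limits which lie in $\bC$. It is finite, possibly empty.

\begin{Lemma}\label{L:small}
Let $Q\subset\bC$ be compact and let $0<\delta<r$. For all sufficiently small
$y\neq0$:
\begin{description}
\item[(i)] $\phi_y^{-1}(Q)$ is a compact subset of $\{|x|\leq\delta\}$;
\item[(ii)] if $Q\cap\Lambda=\emptyset$, then $\phi_y$ has no critical value in $Q$;
\item[(iii)] if the interior of $Q$ meets $\Lambda$, then $\phi_y$ has a critical
value in $Q$.
\end{description}
\end{Lemma}

\begin{proof}
On the annulus $\delta\leq|x|\leq r$ the function $f(x,0)$ has no zeros, so
$f(x,y)/y^M\to\infty$ uniformly there as $y\to0$. This gives (i). Statements (ii)
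and (iii) follow from the definition of $\Lambda$.
\end{proof}

\subsection{Special values are limits of critical values}
\begin{Lemma}\label{L:special}
The curves $C_t$, $t\notin\Lambda$, are reduced and have the same embedded
topological type. Thus every special value belongs to $\Lambda$.
\end{Lemma}

\begin{proof}
If $t\notin\Lambda$, then by Lemma~\ref{L:small}(ii) the zeros of $\phi_y-t$ are
simple for small $y\neq0$, so $C_t$ is reduced.

Take two points $a,a'$ of the connected open set $\bC\setminus\Lambda$. Choose a
smooth vector field $v:\bC\to\bC$, with compact support
$Q\subset\bC\setminus\Lambda$, whose time-one map sends $a$ to $a'$. Lift it to
$U$ by the equation
$$ \dot x=\frac{v(\phi_y(x))}{\phi_y'(x)}, $$
where the right side is read as $0$ if $\phi_y(x)\notin Q$. By
Lemma~\ref{L:small} there is $\varepsilon>0$ such that the right side is smooth on
$U\times\{0<|y|<\varepsilon\}$ and has compact support in $U$ for each such $y$.
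Its time-one map $h_y$ is therefore a diffeomorphism of $U$ depending smoothly on
$y$. Along a solution, $w=\phi_y(x)$ satisfies $\dot w=v(w)$. Hence $h_y$ maps
$\phi_y^{-1}(a)$ onto $\phi_y^{-1}(a')$.

The map $h_y$ is the identity outside $\phi_y^{-1}(Q)$, so it maps this set onto
itself. By Lemma~\ref{L:small}(i), both $h_y$ and $h_y^{-1}$ tend uniformly to the
identity as $y\to0$. Let $h_0$ be the identity. Then $(x,y)\mapsto(h_y(x),y)$ is a
homeomorphism of $U\times\{|y|<\varepsilon\}$ which fixes the origin and maps
$C_a$ onto $C_{a'}$.
\end{proof}

\subsection{The forest $G$}
Write $\Lambda\setminus\{0\}=\{t_1,\dots,t_s\}$ and $t_0=0$. We have to show that
$s\leq d$, so we may assume $s\geq1$.

Join $0$ to $t_1,\dots,t_s$ by simple polygonal arcs, any two of which meet only
at~$0$. Take disjoint closed discs $D_0,\dots,D_s$ centered at $t_0,\dots,t_s$, so
small that the $j$-th arc meets $D_0$ and $D_j$ along radii and misses the other
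discs. Let $I_j$ be the closed part of this arc between $\partial D_0$ and
$\partial D_j$, and put
$$ K=D_0\cup\dots\cup D_s\cup I_1\cup\dots\cup I_s . $$
The complement of $K$ is connected. The boundary $\partial K$ consists of the
circles $\partial D_j$ and the arcs $I_j$, and it does not meet $\Lambda$. Fix a
smooth function $\chi:\bC\to[0,1]$, with compact support in $\bC\setminus\Lambda$,
which equals $1$ in a neighborhood of $\partial K$.

Now fix $\rho>0$ so small that for $0<|y|\leq\rho$ the description of the zeros in
Section~\ref{S:not} is valid, and Lemma~\ref{L:small} applies, with $\delta=r/2$,
to the support of $\chi$ and to each $D_j$. Put
$$ g_\theta=\phi_{\rho e^{i\theta}}\quad(\theta\in\bR),\qquad g=g_0 . $$

The set $g^{-1}(K)$ is compact and $g$ has no critical value on $\partial K$.
Therefore $g^{-1}(D_j)$ is a compact surface with boundary, and each of its
components is a branched covering of $D_j$. Likewise $g^{-1}(I_j)$ consists of
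finitely many disjoint arcs, each mapped homeomorphically onto $I_j$.

\begin{Definition}
The vertices of the graph $G$ are the components of the sets $g^{-1}(D_j)$,
$0\leq j\leq s$. A component of $g^{-1}(D_j)$ has color $j$. The edges of $G$ are
the components of the sets $g^{-1}(I_j)$, $1\leq j\leq s$. An edge joins the two
vertices, of colors $0$ and $j$, which contain its endpoints.
\end{Definition}

The \textit{valency} of a vertex is the number of edges ending at it.

\begin{Lemma}\label{L:forest}
For every $j\in\{1,\dots,s\}$ some vertex of color $j$ has valency at least~$2$.
The graph $G$ has no cycles.
\end{Lemma}

\begin{proof}
The endpoint of $I_j$ on $\partial D_j$ is a regular value of $g$. So the valency
of a vertex $V$ of color $j\geq1$ is the degree of $g:V\to D_j$. By
Lemma~\ref{L:small}(iii) some such $V$ contains a critical point, and then this
degree is at least $2$.

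Suppose that $G$ has a cycle (a pair of parallel edges counts as one). Connecting
its consecutive edges by arcs inside its vertices, we get a Jordan curve
$\gamma\subset U$ with $g(\gamma)\subset K$. Since $U$ is a disc, it contains the
domain $W$ bounded by~$\gamma$. The set $g(W)$ is open and bounded, and its
boundary lies in $g(\gamma)\subset K$. As $\bC\setminus K$ is connected and
unbounded, $g(W)\subset K$. Being open, $g(W)$ lies in $D_0\cup\dots\cup D_s$, and
by continuity so does $g(\gamma)$. This is impossible, because $g(\gamma)$
contains one of the arcs $I_j$.
\end{proof}

\subsection{Action of the monodromy on $G$}
\begin{Lemma}\label{L:orbits}
The group of color-preserving automorphisms of $G$ has at most $d$ orbits on the
vertices of color $0$.
\end{Lemma}

\begin{proof}
Consider on $U$ the equation
$$ \frac{dx}{d\theta}=
   -\chi(g_\theta(x))\,\frac{(\partial_\theta g_\theta)(x)}{g_\theta'(x)}, $$
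where the right side is read as $0$ if $g_\theta(x)$ is outside the support of
$\chi$. By the choice of $\rho$ the right side is smooth and vanishes for
$|x|>r/2$. So the solutions exist for all $\theta\in\bR$ and define
diffeomorphisms $\sigma_\theta:x(0)\mapsto x(\theta)$ of $U$.

Along a solution, $w(\theta)=g_\theta(x(\theta))$ satisfies
$$ \frac{dw}{d\theta}=(1-\chi(w))\,(\partial_\theta g_\theta)(x(\theta)), $$
which is zero whenever $w$ is near $\partial K$. Hence $w$ either is constant or
never meets $\partial K$. In both cases it can neither enter nor leave any $D_j$
or $I_j$. Thus
\begin{equation}\label{Eq:transport}
 \sigma_\theta(g^{-1}(D_j))=g_\theta^{-1}(D_j),\qquad
 \sigma_\theta(g^{-1}(I_j))=g_\theta^{-1}(I_j).
\end{equation}
For $k\in\bZ$ we have $g_{2\pi k}=g$, so $\sigma_{2\pi k}$ induces a
color-preserving automorphism of~$G$.

Let $(b(\tau),\tau^n)$ parametrize a branch of $f=0$. Then
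$z(\theta)=b(\rho^{1/n}e^{i\theta/n})$ is a zero of $g_\theta$. By
(\ref{Eq:transport}) the path $\theta\mapsto\sigma_\theta^{-1}(z(\theta))$ lies in
$g^{-1}(D_0)$, so it stays in a single vertex $B$. Hence
$z(2\pi k)\in\sigma_{2\pi k}(B)$ for all $k\in\bZ$. This means that all zeros of
$g$ given by this branch lie in vertices of one orbit. There are $d$ branches, and
every vertex of color $0$ contains a zero of $g$ because it is mapped onto $D_0$.
\end{proof}

\begin{Example}
In Example~\ref{Ex:1} we have $g=(u^2-1)(u^2-3)$, where $u=x/\rho^{3/2}$. Take
$t_1=-1$, $t_2=3$ and arcs on the real axis. Then $G$ is the path drawn below.
Above each vertex is its color $j$, and below it is the value of $u$ at which
$g=t_j$. The monodromy $\sigma_{2\pi}$ reverses the path. Its two orbits of
color~$0$ correspond to the two cusps of $f=0$.
\begin{center}
\begin{picture}(260,42)(-10,-20)
\multiput(3,0)(30,0){8}{\line(1,0){24}}
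\multiput(0,0)(60,0){5}{\circle{6}}
\multiput(30,0)(60,0){4}{\circle*{6}}
\multiput(0,12)(120,0){3}{\makebox(0,0){$2$}}
\multiput(60,12)(120,0){2}{\makebox(0,0){$1$}}
\multiput(30,12)(60,0){4}{\makebox(0,0){$0$}}
\put(0,-13){\makebox(0,0){$-2$}}
\put(30,-13){\makebox(0,0){$-\sqrt3$}}
\put(60,-13){\makebox(0,0){$-\sqrt2$}}
\put(90,-13){\makebox(0,0){$-1$}}
\put(120,-13){\makebox(0,0){$0$}}
\put(150,-13){\makebox(0,0){$1$}}
\put(180,-13){\makebox(0,0){$\sqrt2$}}
\put(210,-13){\makebox(0,0){$\sqrt3$}}
\put(240,-13){\makebox(0,0){$2$}}
\end{picture}
\end{center}
\end{Example}

\subsection{Proof of Theorem~\ref{Th:main}}\label{S:end}
By Lemma~\ref{L:special} it suffices to prove that $s\leq d$. For $1\leq j\leq s$
let $E_j$ be the set of edges which end at a vertex of color $j$ and valency at
least $2$. By Lemma~\ref{L:forest} no $E_j$ is empty. For a vertex $B$ of color $0$
let $n_j(B)$ be the number of edges of $E_j$ ending at $B$, and consider the linear
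equation
\begin{equation}\label{Eq:lin}
 n_1(B)\,c_1+\dots+n_s(B)\,c_s=0 .
\end{equation}
Vertices in one orbit give the same equation. So by Lemma~\ref{L:orbits} there are
at most $d$ different equations.

Suppose that $s>d$. Then the equations have a common solution
$(c_1,\dots,c_s)\neq0$. Let $G'$ be the nonempty subgraph of $G$ formed by the
edges of all $E_j$ with $c_j\neq0$, together with their ends. A vertex of $G'$ of
nonzero color keeps all its edges, so its valency in $G'$ is at least $2$. The same
bound holds for a vertex $B$ of $G'$ of color~$0$: if only one edge of $G'$ ended
at $B$, then (\ref{Eq:lin}) would have exactly one nonzero term.

A nonempty finite graph with all valencies at least $2$ contains a cycle. This
contradicts Lemma~\ref{L:forest}, and the theorem is proved.
\ \rule{0.5em}{0.5em}

\section{Relation with known results}
The proof in \cite{Gw} starts from a theorem of Casas-Alvero which describes the
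special values. It then attaches a polynomial in one variable to each bar of the
Kuo--Lu tree of $f$, locates the roots of $f'_x$ on this tree, determines the
symmetries of the polynomials under conjugation, and sums over the Eggers tree. In
\cite{ALM} the pencil is resolved by a recursive sequence of toric maps and
translations, and the polynomials appear as the restrictions of $f/l^M$ to the
dicritical divisors. The proof of Theorem~\ref{Th:Crit} in \cite{JT} obtains such
polynomials from results of Miyanishi and Gurjar on normal affine surfaces which
contain a cylinder.

Each of these arguments counts the critical values of the polynomials and then
accounts for one possible further value per polynomial. The present proof needs
neither the polynomials nor this distinction: the values $-1$ and $3$ of
Example~\ref{Ex:1}, which represent the two cases, are treated alike. The earlier
methods do give more information. In particular, the method of \cite{ALM} computes
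the special values, gives a finer bound, and works in positive characteristic
under a separability assumption.

\medskip
Several ingredients used here are known. Lemma~\ref{L:special} is one half of the
description of special values in \cite{Gw}, Theorem~3.1; for arbitrary pencils see
\cite{DM} and \cite{Ploski}. We proved it directly to keep the argument
self-contained. The flows in Lemmas~\ref{L:special} and~\ref{L:orbits} are
instances of Ehresmann's method of lifting vector fields. The graph $G$ is a
variant of the classical tree, or cactus, of a complex polynomial (see \cite{EHZZ},
\cite{JZ}), with discs in place of critical values. Letting $y$ run around a circle
is the topological form of the conjugation of Puiseux roots used in \cite{Gw}. To
our knowledge, the use of this graph for Ephraim's pencils and the count in
Section~\ref{S:end} are new.

\end{document}
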